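\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\caln}{\mathcal N}
\newcommand{\calu}{\mathcal U}
\newcommand{\nov}{\widehat{\QQ G}^{\varphi}}

\title[BNSR invariants and finite cyclic covers]{BNSR invariants and \texorpdfstring{$\ell^2$}{l2}-homology via finite cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
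We give a short proof of the theorem of Hughes and Kielak that a group or space whose $n$th BNSR invariant over $\QQ$ is non-empty has vanishing $n$th $\ell^2$-Betti number. The proof starts from the definition of the invariants and uses only elementary homological algebra and the basic properties of von Neumann dimension.
\end{abstract}

\maketitle

\section{Introduction}

L\"uck's theorem on mapping tori \cite{Lueck1994}, \cite[Theorem~6.63]{Lueck2002} implies that $b_n^{(2)}(G)=0$ whenever some epimorphism $\varphi\colon G\to\ZZ$ has kernel of type $\mathsf F_n$. The reason is simple: passing to the subgroup $\varphi^{-1}(m\ZZ)$ multiplies the $\ell^2$-Betti number by $m$, while the number of $n$-cells needed for a classifying space stays bounded.

The invariants $\Sigma^n$ of Bieri, Neumann, Strebel, and Renz \cite{BNS1987,BieriRenz1988} record a weaker, one-sided finiteness condition, in which the monoid $\{g:\varphi(g)\geq0\}$ takes the place of the kernel. Hughes and Kielak \cite{HughesKielak2024} proved that this condition already suffices, for groups as well as for spaces.

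\begin{thmA}[Hughes--Kielak]
Every group $G$ of type $\mathsf{FP}_n(\QQ)$ with $\Sigma^n(G;\QQ)\neq\emptyset$ satisfies $b_n^{(2)}(G)=0$.
\end{thmA}

\begin{thmB}[Hughes--Kielak]
Every connected CW complex $X$ with finite $n$-skeleton and with $\Sigma^n(X;\QQ)\neq\emptyset$ satisfies $b_n^{(2)}(\widetilde X;\pi_1X)=0$.
\end{thmB}

They deduce that $\Sigma^n(M)$ is empty for a closed connected $2n$-manifold $M$ of non-zero Euler characteristic, which settles a question of Friedl--Vidussi and Llosa Isenrich--Py, and they obtain cases of the Singer Conjecture. Earlier, Farber \cite{Farber2000} had proved a related vanishing theorem for closed $1$-forms on smooth manifolds.

The only earlier proof of Theorems A and B in full generality that we know of is the original one. It translates the hypothesis into vanishing of Novikov homology, moves a chain contraction from the Novikov ring to the division closure of $\QQ G$, and maps this division closure to the algebra $\calu G$ of affiliated operators. The last step needs an approximate Ore condition and a new ring built from sequences of fractions. Our purpose is to show that L\"uck's counting argument, applied to the kernel of a single matrix, makes all of these steps unnecessary.

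\subsection*{The idea behind the proofs}
A character $\varphi\in\Sigma^n$ allows one to homotope the identity of a suitable chain complex to a map which, in degree $n$, is a finite matrix $P$ supported where $\varphi>0$. Then $I-P$ sends cycles to boundaries. If $I-P$ is injective on $\ell^2$-chains, then the cycles have no more dimension than the boundaries, and the Betti number is zero. So there is no need to construct an inverse or a chain contraction.

To prove injectivity we may take $\varphi$ to be integral. The equation $v=Pv$ is then a recurrence: for some $d$, the values of $v$ on a level set of $\varphi$ are determined by its values on the preceding $d$ levels. A solution is therefore determined by its values on $d$ consecutive levels out of every $m$. This makes the von Neumann dimension of the solution space $O(1/m)$, and hence zero.

Both steps have precedents. The existence of $P$ is a form of the criterion of Bieri and Renz \cite[Theorem~4.1]{BieriRenz1988}. Farber, Geoghegan, and Sch\"utz extend that criterion to spaces, and use the null-homotopic map $I-P$ to prove vanishing of Novikov homology \cite[Sections~2 and~3]{FGS2010}. For $1\times1$ matrices, the injectivity follows from a theorem of Linnell \cite[Theorem~4]{Linnell1992}, which is also an ingredient of \cite{HughesKielak2024}. For matrices over $\QQ G$ with $G$ torsion free and satisfying the Atiyah Conjecture, it was proved by Kielak, Kropholler, and Wilkes \cite[Section~3.2]{KKW}. Our argument for it combines L\"uck's use of cyclic covers with the idea of bounding a space of solutions by its boundary values, familiar from the study of amenable groups \cite{CheegerGromov1986,Elek2003}. We do not assume any of these results; both steps are proved below.

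\subsection*{Outline of the paper}
Section~\ref{sec prelims} contains the definitions and the textbook facts that we use. We construct $P$ in Section~\ref{sec positive} and show that $I-P$ is injective in Section~\ref{sec injective}. Theorems A and B follow in Section~\ref{sec main}. Section~\ref{sec Novikov} is not needed for them; there we recover the comparison between Novikov homology and $\calu G$-homology that is the main technical result of \cite{HughesKielak2024}.

\section{Preliminaries}\label{sec prelims}

We work with right modules, so matrices act on columns from the left. Chain complexes vanish in negative degrees. A \emph{quasi-isomorphism} is a chain map that is bijective on homology. A quasi-isomorphism between complexes of projective modules is a chain homotopy equivalence \cite[Theorem~I.8.4]{Brown1982}.

\subsection{Von Neumann dimension}\label{sec dim}
Let $G$ be a group, acting on $\ell^2G$ by right translation, and let $\caln G$ be the algebra of bounded equivariant operators on $\ell^2G$. Left multiplication gives an inclusion $\CC G\subseteq\caln G$. The map $a\mapsto a(1)$ embeds $\caln G$ in $\ell^2G$ and commutes with left multiplication by $\CC G$.

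By a \emph{Hilbert $G$-module} we mean a unitary representation of $G$ isomorphic to a closed invariant subspace of some $(\ell^2G)^k$. Its von Neumann dimension has the following properties \cite[Theorem~1.12]{Lueck2002}.
\begin{enumerate}
\item[(D1)] We have $\dim_{\caln G}(\ell^2G)^k=k$, and $\dim_{\caln G}V=0$ only if $V=0$.
\item[(D2)] If there is a bounded equivariant injection $V\to V'$, then $\dim_{\caln G}V\leq\dim_{\caln G}V'$.
\item[(D3)] If $H\leq G$ has finite index $m$, then $\dim_{\caln H}V=m\dim_{\caln G}V$.
\end{enumerate}

\subsection{\texorpdfstring{$\ell^2$}{l2}-Betti numbers}
Every $\caln G$-module also has a dimension, lying in $[0,\infty]$. It is additive on short exact sequences, and $\dim_{\caln G}(\caln G)^k=k$ \cite[Theorem~6.7]{Lueck2002}.

\begin{defn}[$\ell^2$-Betti numbers]
For a chain complex $C_\bullet$ over $\QQ G$, put
\[b_n^{(2)}(C_\bullet)=\dim_{\caln G}H_n(C_\bullet\otimes_{\QQ G}\caln G).\]
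Taking $C_\bullet=C_\bullet(EG;\QQ)$ gives $b_n^{(2)}(G)$. Taking $C_\bullet=C_\bullet(\widetilde X;\QQ)$, for a connected CW complex $X$ with $\pi_1X=G$, gives $b_n^{(2)}(\widetilde X;\pi_1X)$.
\end{defn}

\subsection{BNSR invariants}
Let $S(G)$ be the set of non-zero homomorphisms $G\to\RR$. For $\varphi\in S(G)$, let $G_\varphi$ be the monoid $\{g\in G:\varphi(g)\geq0\}$.

\begin{defn}[BNSR invariants of groups]
The set $\Sigma^n(G;\QQ)$ consists of those $\varphi\in S(G)$ for which the trivial module $\QQ$ has a projective resolution over $\QQ G_\varphi$ that is finitely generated in degrees at most $n$.
\end{defn}

\begin{defn}[BNSR invariants of complexes and spaces]\label{def sigma}
Let $C_\bullet$ be a chain complex over $\QQ G$. The set $\Sigma^n(C_\bullet;\QQ)$ consists of those $\varphi\in S(G)$ for which there is a $\QQ G_\varphi$-linear quasi-isomorphism $f\colon F_\bullet\to C_\bullet$, where $F_\bullet$ is a complex of projective $\QQ G_\varphi$-modules that is finitely generated in degrees at most $n$. We put $\Sigma^n(X;\QQ)=\Sigma^n(C_\bullet(\widetilde X;\QQ);\QQ)$.
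\end{defn}

\begin{remark}
The definition in \cite[Section~2]{FGS2010}, which \cite{HughesKielak2024} follows,\footnote{In the arXiv version of \cite{HughesKielak2024} the arrow $f$ is printed in the opposite direction. The characterisation by Novikov homology used in the proofs there is that of the invariant of \cite{FGS2010}.} asks instead for a finitely generated projective $F_\bullet$, with $f$ bijective on $H_i$ for $i<n$ and surjective on $H_n$. As noted in \cite{FGS2010}, this is equivalent. Indeed, given such an $f$, for every pair $(x,c)\in F_n\times C_{n+1}$ with $\partial x=0$ and $f(x)=\partial c$, add to $F_{n+1}$ a free generator $e$ with $\partial e=x$ and $f(e)=c$. This makes $f$ bijective on $H_n$ and surjective on $H_{n+1}$, and repeating in each higher degree gives a quasi-isomorphism. For the converse, discard the modules above degree $n$.
\end{remark}

\section{Passing from a character to a positive matrix}\label{sec positive}

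\begin{defn}[Positive matrix]
Let $\varphi\in S(G)$. A matrix over $\CC G$ is \emph{$\varphi$-positive} if $\varphi(g)>0$ for every $g$ in the support of any of its entries.
\end{defn}

Here is the version of the Bieri--Renz criterion that we need.

\begin{prop}\label{prop positive}
Let $C_\bullet$ be a complex of projective $\QQ G$-modules and let $\varphi\in\Sigma^n(C_\bullet;\QQ)$. Then $C_\bullet$ is chain homotopy equivalent over $\QQ G$ to a complex $D_\bullet$ such that $D_n=(\QQ G)^k$ for some finite $k$, and the identity of $D_\bullet$ is homotopic to a chain map given in degree $n$ by a $\varphi$-positive matrix.
\end{prop}

\begin{proof}
Put $R=\QQ G_\varphi$ and choose $t\in G$ with $\varphi(t)>0$. Since $G_\varphi$ is invariant under conjugation, $Rt=tR$. Take $F_\bullet\to C_\bullet$ as in Definition~\ref{def sigma}. Choose $Q$ with $F_n\oplus Q\cong R^k$; after adding the complex $Q\xrightarrow{=}Q$ in degrees $n+1$ and $n$, we may assume that $F_n=R^k$.

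The set $F_\bullet t=\{xt:x\in F_\bullet\}$ is an $R$-subcomplex of $F_\bullet$. Its terms are projective, being summands of direct sums of copies of the free module $Rt=tR$. Consider the maps of complexes of abelian groups
\[F_\bullet\xrightarrow{\ x\mapsto xt\ }F_\bullet t\xrightarrow{\ \iota\ }F_\bullet,\]
where $\iota$ is the inclusion. The first map is an isomorphism. The composite induces the action of $t$ on $H_*(F_\bullet)\cong H_*(C_\bullet)$, which is bijective because $H_*(C_\bullet)$ is a $\QQ G$-module. So the $R$-linear map $\iota$ is a quasi-isomorphism, and therefore has an $R$-linear homotopy inverse $\rho$. The chain map $\iota\rho$ is homotopic to the identity of $F_\bullet$. Its matrix in degree $n$ has entries in $Rt$, and so is $\varphi$-positive.

Put $D_\bullet=F_\bullet\otimes_R\QQ G$, with the chain map $\iota\rho\otimes1$. The left $R$-module $\QQ G$ is the ascending union of the free modules $Rt^{-j}$, so it is flat. Also, the multiplication map $C_\bullet\otimes_R\QQ G\to C_\bullet$ is bijective, as every element of its domain can be written as $x\otimes t^{-j}$. Hence the induced map $D_\bullet\to C_\bullet$ is a quasi-isomorphism between complexes of projective $\QQ G$-modules, and so a chain homotopy equivalence.
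\end{proof}

\section{Injectivity via finite cyclic covers}\label{sec injective}

\begin{prop}\label{prop injective}
Let $G$ be a group, let $\varphi\in S(G)$, and let $P$ be a $\varphi$-positive $k\times k$ matrix over $\CC G$. Then $I-P$ is injective on $(\ell^2G)^k$, and hence on $(\caln G)^k$.
\end{prop}

\begin{proof}
We may assume that $P\neq0$. Write $P=\sum_{s\in S}P_s s$, where the $P_s$ are complex matrices and $S\subseteq G$ is a finite non-empty set on which $\varphi$ is positive. The kernel $V$ of $I-P$ is the Hilbert $G$-module of square-summable functions $v\colon G\to\CC^k$ satisfying
\begin{equation}\label{eq recurrence}
v(g)=\sum_{s\in S}P_s\,v(s^{-1}g)\qquad\text{for all }g\in G.
\end{equation}
Each of these equations involves only one coset $\langle S\rangle g$, so it suffices to treat the case $G=\langle S\rangle$. Then $\operatorname{Hom}(G,\QQ)$ is dense in the finite-dimensional space $\operatorname{Hom}(G,\RR)$, in which being positive on $S$ is an open condition. Perturbing and rescaling $\varphi$, we obtain an epimorphism $\psi\colon G\to\ZZ$ with $\psi(S)\subseteq\{1,\dots,d\}$ for some $d$. We call $\psi^{-1}(i)$ the \emph{$i$th level} of $G$.

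Let $m\geq d$ be an integer, and put
\[H=\psi^{-1}(m\ZZ),\qquad W=\psi^{-1}\big(\{1,\dots,d\}+m\ZZ\big).\]
The subgroup $H$ has index $m$, and $W$ is a union of $d$ of its cosets. So restricting functions to $W$ defines a bounded $H$-equivariant map
\[V\longrightarrow(\ell^2W)^k\cong(\ell^2H)^{kd}.\]
This map is injective. Indeed, by \eqref{eq recurrence}, an element of $V$ that vanishes on $d$ consecutive levels vanishes on the next one, and so on all higher levels. An element that vanishes on $W$ thus vanishes on all levels above $jm$ for every $j\in\ZZ$, and is therefore zero.

Now (D1)--(D3) give
\[m\dim_{\caln G}V=\dim_{\caln H}V\leq kd.\]
Letting $m\to\infty$ we obtain $\dim_{\caln G}V=0$, and so $V=0$ by (D1).
\end{proof}

\section{The main results}\label{sec main}

\begin{prop}\label{prop complexes}
If $C_\bullet$ is a complex of projective $\QQ G$-modules and $\Sigma^n(C_\bullet;\QQ)\neq\emptyset$, then $b_n^{(2)}(C_\bullet)=0$.
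\end{prop}

\begin{proof}
Let $D_\bullet$ be the complex, and $P$ the matrix, provided by Proposition~\ref{prop positive}. Let $B\subseteq Z\subseteq(\caln G)^k$ be the modules of $n$-boundaries and $n$-cycles of $D_\bullet\otimes_{\QQ G}\caln G$. Since $I-P$ is the degree $n$ part of a null-homotopic chain map, it sends $Z$ into $B$. It is $\caln G$-linear, and it is injective by Proposition~\ref{prop injective}. By additivity, $\dim_{\caln G}Z\leq\dim_{\caln G}B\leq k$, and so
\[0\leq b_n^{(2)}(C_\bullet)=b_n^{(2)}(D_\bullet)=\dim_{\caln G}Z-\dim_{\caln G}B\leq0.\qedhere\]
\end{proof}

\begin{thmA}
Every group $G$ of type $\mathsf{FP}_n(\QQ)$ with $\Sigma^n(G;\QQ)\neq\emptyset$ satisfies $b_n^{(2)}(G)=0$.
\end{thmA}

\begin{proof}
Let $\varphi\in\Sigma^n(G;\QQ)$, and let $F_\bullet$ be a projective resolution of $\QQ$ over $\QQ G_\varphi$ that is finitely generated in degrees at most $n$. The complex $C_\bullet=C_\bullet(EG;\QQ)$ also resolves $\QQ$, so the identity of $\QQ$ lifts to a $\QQ G_\varphi$-linear quasi-isomorphism $F_\bullet\to C_\bullet$. Thus $\varphi\in\Sigma^n(C_\bullet;\QQ)$, and Proposition~\ref{prop complexes} applies.
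\end{proof}

\begin{thmB}
Every connected CW complex $X$ with finite $n$-skeleton and with $\Sigma^n(X;\QQ)\neq\emptyset$ satisfies $b_n^{(2)}(\widetilde X;\pi_1X)=0$.
\end{thmB}

\begin{proof}
Apply Proposition~\ref{prop complexes} to $C_\bullet(\widetilde X;\QQ)$.
\end{proof}

\section{Novikov homology and affiliated operators}\label{sec Novikov}

We finish by deducing \cite[Proposition~5.1]{HughesKielak2024} from Proposition~\ref{prop injective}. It is stated there for integral characters; our argument applies to real ones as well.

The \emph{Novikov ring} $\nov$ consists of the formal sums $\sum_g a_g g$ with $a_g\in\QQ$ whose support has finite intersection with $\{g:\varphi(g)\leq r\}$ for every $r\in\RR$. About the algebra $\calu G$ of affiliated operators we use only that it is a $*$-algebra extending $\caln G$, that it is flat over $\caln G$, and that it is von Neumann regular \cite[Chapter~8, in particular Theorem~8.22]{Lueck2002}. Regularity passes to matrix rings: for every square matrix $T$ over $\calu G$ there is a matrix $A$ with $TAT=T$.

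\begin{lemma}\label{lem invertible}
If $P$ is a $\varphi$-positive $k\times k$ matrix over $\CC G$, then $T=I-P$ is invertible over $\calu G$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop injective} and flatness, $T$ is injective on $(\calu G)^k$. So $TAT=T$ implies $AT=I$, and $T$ has a left inverse. The matrix $P^*$ is $(-\varphi)$-positive, so $T^*$ has a left inverse too, and hence $T$ has a right inverse.
\end{proof}

\begin{prop}
Let $\varphi\in S(G)$, and let $C_\bullet$ be a complex of free $\QQ G$-modules of finite rank in degrees at most $n$. If $C_\bullet\otimes_{\QQ G}\nov$ is exact in degrees at most $n$, then so is $C_\bullet\otimes_{\QQ G}\calu G$.
\end{prop}

\begin{proof}
Fix bases. Exactness and freeness give matrices $\hat h_j$ over $\nov$ with $\partial\hat h_j+\hat h_{j-1}\partial=I$ for $j\leq n$, each having finitely many non-zero entries. As in \cite[Section~3]{HughesKielak2024}, we truncate: let $h_j$ be the matrix over $\QQ G$ obtained from $\hat h_j$ by deleting all terms with $\varphi(g)>r$. Put $T_j=\partial h_j+h_{j-1}\partial$. Then
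\[I-T_j=\partial(\hat h_j-h_j)+(\hat h_{j-1}-h_{j-1})\partial.\]
The non-zero entries of $\partial$ that contribute here lie in a finite set independent of $r$. So for large $r$ all the matrices $I-T_j$ with $j\leq n$ are $\varphi$-positive, and the $T_j$ are invertible over $\calu G$ by Lemma~\ref{lem invertible}.

Let $z\in C_j\otimes_{\QQ G}\calu G$ be a cycle, where $j\leq n$, and write $z=T_jy$. We have $T_{j-1}\partial y=\partial T_jy=0$, so $\partial y=0$. Therefore $z=\partial h_jy$ is a boundary.
\end{proof}

\begin{thebibliography}{KKW20}

\bibitem[BNS87]{BNS1987}
R.~Bieri, W.~D. Neumann, and R.~Strebel.
A geometric invariant of discrete groups.
\emph{Invent. Math.} 90 (1987), 451--477.

\bibitem[BR88]{BieriRenz1988}
R.~Bieri and B.~Renz.
Valuations on free resolutions and higher geometric invariants of groups.
\emph{Comment. Math. Helv.} 63 (1988), 464--497.

\bibitem[Bro82]{Brown1982}
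K.~S. Brown.
\emph{Cohomology of groups}.
Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[CG86]{CheegerGromov1986}
J.~Cheeger and M.~Gromov.
$L_2$-cohomology and group cohomology.
\emph{Topology} 25 (1986), 189--215.

\bibitem[Ele03]{Elek2003}
G.~Elek.
On the analytic zero divisor conjecture of Linnell.
\emph{Bull. London Math. Soc.} 35 (2003), 236--238.

\bibitem[Far00]{Farber2000}
M.~Farber.
Von Neumann Betti numbers and Novikov type inequalities.
\emph{Proc. Amer. Math. Soc.} 128 (2000), 2819--2827.

\bibitem[FGS10]{FGS2010}
M.~Farber, R.~Geoghegan, and D.~Sch\"utz.
Closed 1-forms in topology and geometric group theory.
\emph{Russian Math. Surveys} 65 (2010), 143--172. Section numbers refer to arXiv:0810.0962.

\bibitem[HK24]{HughesKielak2024}
S.~Hughes and D.~Kielak.
BNSR invariants and $\ell^2$-homology.
arXiv:2401.05545, 2024.

\bibitem[KKW20]{KKW}
D.~Kielak, R.~Kropholler, and G.~Wilkes.
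$\ell^2$-Betti numbers and coherence of random groups.
arXiv:2003.06354, 2020.

\bibitem[Lin92]{Linnell1992}
P.~A. Linnell.
Zero divisors and $L^2(G)$.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 315 (1992), 49--53.

\bibitem[L\"uc94]{Lueck1994}
W.~L\"uck.
$L^2$-Betti numbers of mapping tori and groups.
\emph{Topology} 33 (1994), 203--214.

\bibitem[L\"uc02]{Lueck2002}
W.~L\"uck.
\emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}.
Ergebnisse der Mathematik und ihrer Grenzgebiete (3) 44, Springer, 2002.

\end{thebibliography}

\end{document}
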